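# Spin-down limits on nontensorial gravitational waves from known pulsars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Direct searches limit the scalar and vector strains from known pulsars to about $1.5\times10^{-26}$ at best. We derive much tighter limits from energy conservation, without choosing a theory of gravity or a model of the star. They hold in any stable two-derivative metric theory whose extra fields are scalars and vectors, with or without a preferred frame. The key step is a pair of sum rules that relate the strain produced by a given energy flux to post-Newtonian parameters. For quadrupolar emission at twice the rotational frequency, solar-system data then restrict the scalar and vector strains to 1.4% and 0.74% of the canonical spin-down limit, at 95% credibility. For most of the 200 pulsars previously searched, this improves on the direct limits by about three orders of magnitude or more, reaching strains of order $10^{-29}$. The new limits are indirect and do not cover theories with screening or negative-energy modes.

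---

***Introduction.*** Gravitational-wave observations have shown that tensor waves travel at the speed of light to a few parts in $10^{15}$ [1], as general relativity (GR) requires. Much less is known about the scalar and vector polarizations that other metric theories allow [2,3], and searches for them continue [4]. Spinning neutron stars are good targets, because the rotation of the Earth separates the polarizations of a long-lived signal [5].

The LIGO and Virgo collaborations searched 200 pulsars for such signals at twice the rotational frequency $f_{\rm rot}$. Their best limits on scalar and vector strain were about $1.5\times10^{-26}$ [6]. To our knowledge, these remain the only published pulsar limits for general polarization content. Later analyses looked for the dipole radiation of Brans-Dicke theory at $f_{\rm rot}$, and lowered the limits on tensor strain to about $5\times10^{-27}$ [7,8].

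In GR, energy conservation supplies an independent bound, the spin-down limit [9],

$$h_{\rm sd}=\left(\frac{5GI|\dot f_{\rm rot}|}{2d^2f_{\rm rot}}\right)^{1/2},\tag{1}$$

where $I$ is the moment of inertia, $d$ is the distance, and $c=1$. For most pulsars it lies far below the direct limits. However, the energy carried by a given strain varies between theories [10], and Ref. [6] concluded that a nontensorial analogue of Eq. (1) requires a specific theory.

Existing results are indeed of that kind. In scalar-tensor gravity, the scalar signal is suppressed by a coupling measured in the solar system [11], and pulsar emission has been modeled in Refs. [12,13]. The modes, post-Newtonian limit and luminosity of Einstein-aether theory are also known [14–16]. There, and in general Einstein-vector theory [17], vector polarizations disappear when tensor waves travel at the speed of light. We will see that this is not true in general.

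In this paper, we obtain a spin-down limit for a whole class of theories at once. We show that the strain per unit energy flux in the scalar and vector polarizations is bounded by the parametrized post-Newtonian (PPN) parameters $\gamma$, $\alpha_1$ and $\alpha_2$. The method adapts the spectral representations and sum rules of field theory [18], and reads preferred-frame parameters off the propagator as in Ref. [19]. It uses only the weak field in the solar system, so gravity inside the star may differ arbitrarily from GR.

For PSR J0023+0923, for example, the limit on scalar strain falls from $3.3\times10^{-26}$ to $2.0\times10^{-29}$. The limit on vector strain falls from $2.6\times10^{-26}$ to $1.0\times10^{-29}$. We analyze no new data: all numbers follow from published measurements.

***Analysis.*** We consider theories with the following properties.

**(A1)** Matter couples to a single metric. The vacuum is flat, homogeneous and isotropic, and may select a rest frame. Weak fields obey a local quadratic action with two derivatives in every term, and the slow-motion limit has the PPN form.

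**(A2)** Free waves have positive energy. Curvature disturbances spread at finite speed, and no mode is slower than light.

**(A3)** The Lagrangian is generally covariant, and the fields other than the metric are scalars and vectors, in any number. Momentarily static weak fields that satisfy the Hamiltonian constraint have nonnegative energy.

The signal model of Ref. [6] already assumes propagation at the speed of light, and slower modes are constrained by cosmic rays [20]. The last part of (A3) is the linearized positive-energy theorem. In Einstein-aether theory it amounts to $0\le c_{14}\le2$ [21]. We work in the rest frame of the vacuum and return to the Earth's motion later.

Consider a conserved source $T^{\mu\nu}\propto e^{i\mathbf k\cdot\mathbf x-i\omega t}$. Its stress determines its other components:

$$J^i\equiv T^{0i}=\frac{k_jT^{ij}}{\omega},\qquad \rho\equiv T^{00}=\frac{k_ik_jT^{ij}}{\omega^2}.\tag{2}$$

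It follows that $T^{\mu\nu*}h_{\mu\nu}=T^{ij*}H_{ij}$, where $h_{\mu\nu}$ is the metric perturbation and

$$H_{ij}\equiv h_{ij}+\frac{k_ih_{0j}+k_jh_{0i}}{\omega}+\frac{k_ik_jh_{00}}{\omega^2}=\frac{2R_{0i0j}}{\omega^2}\tag{3}$$

is the gauge-invariant strain.

A quadrupolar antenna measures only the traceless part of $H_{ij}$. With $\mathbf z$ along $\mathbf k$ and $\mathbf m_\pm=(\mathbf x\pm i\mathbf y)/\sqrt2$, an orthonormal traceless basis of helicity $\lambda$ is

$$e^{\pm2}=\mathbf m_\pm\mathbf m_\pm,\qquad e^{\pm1}=\frac{\mathbf m_\pm\mathbf z+\mathbf z\,\mathbf m_\pm}{\sqrt2},\qquad e^0=\frac{2\mathbf{zz}-\mathbf{xx}-\mathbf{yy}}{\sqrt6}.$$

In terms of $A_\lambda=e^{\lambda*}_{ij}H_{ij}$, the effective tensor, vector and scalar amplitudes of Refs. [5,6] are

$$h_{\rm t}^2=\frac{|A_2|^2+|A_{-2}|^2}{2},\qquad h_{\rm v}^2=\frac{|A_1|^2+|A_{-1}|^2}{2},\qquad h_{\rm s}^2=\frac32|A_0|^2.\tag{4}$$

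Write the retarded response as $H_{ij}=16\pi\,\mathcal G_{ijkl}T^{kl}$, and let $\mathcal G_\lambda=e^{\lambda*}_{ij}\mathcal G_{ijkl}e^\lambda_{kl}$. By (A1), $k^2\mathcal G_\lambda$ is a rational function of $\omega/k$. It is real on the real axis because the field equations follow from an action. Reality of the fields then makes it even. A rational function is fixed by its poles and its behavior at infinity, which we now determine.

The poles at $\omega\neq0$ are free waves. By (A2) these are oscillators of positive energy, so the poles are simple and lie at $\omega=\pm c_ak$, with real speeds $c_a\geq1$. Write mode $a$ as $H_{ij}=q_a\epsilon^a_{ij}$, and normalize $\epsilon^a$ so that the Lagrangian density of the mode is $[\dot q_a^2-c_a^2(\nabla q_a)^2]/64\pi$. The interaction $\frac12H_{ij}T^{ij}$ gives

$$(c_a^2k^2-\omega^2)\,q_a=16\pi\,\epsilon^{a*}_{ij}T^{ij}.$$

A mode of helicity $\lambda$ therefore contributes to $\mathcal G_\lambda$ the pole term

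$$\frac{Z_a}{c_a^2k^2-\omega^2},\qquad Z_a=|e^{\lambda*}_{ij}\epsilon^a_{ij}|^2\ge0.\tag{5}$$

We define the weight of helicity $\lambda$ as $\zeta_\lambda=\sum_aZ_a/G$. The sum runs over modes of that helicity, and $G$ is the measured Newton constant. In GR, $\zeta_{\pm2}=1$ and the other weights vanish.

The pole at $\omega=0$ is fixed by the slow-motion limit. For a theory with an action, the part of the PPN metric [3] linear in the source is, up to a gauge transformation,

$$h_{00}=\frac{8\pi G}{k^2}(\rho+\gamma T^{ll}),\qquad h_{ij}=\frac{8\pi G}{k^2}\gamma\rho\,\delta_{ij},$$

$$h_{0i}=-\frac{2\pi G}{k^2}\left[(4\gamma+4+\alpha_1)J_i-2(1+\alpha_2)z_iJ_z\right].$$

For a traceless stress, this gives

$$\frac{T^{\mu\nu*}h_{\mu\nu}}{16\pi}=\frac{G}{k^2}\left[\frac{|\rho|^2}{2}-2(1-X)|\mathbf J|^2+\frac{1+\alpha_2}{2}|J_z|^2\right],\tag{6}$$

where

$$X\equiv\frac{1-\gamma}{2}-\frac{\alpha_1}{8}.\tag{7}$$

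Higher post-Newtonian terms stay finite as $\omega\to0$ at fixed $T^{ij}$.

Now set $T^{ij}=e^\lambda_{ij}$ in Eq. (2). For $\lambda=\pm2$, both $\rho$ and $\mathbf J$ vanish. For $\lambda=\pm1$, $\rho=J_z=0$ and $|\mathbf J|^2=k^2/2\omega^2$. For $\lambda=0$, $|\mathbf J|^2=|J_z|^2=2k^2/3\omega^2$ and $|\rho|^2=2k^4/3\omega^4$. Inserting these values in Eq. (6) gives the singular part of each $\mathcal G_\lambda$ at $\omega=0$.

The behavior at large $\omega/k$ follows from causality. By (A2), the response to a localized stress vanishes outside a cone. For ${\rm Im}\,\omega>0$, $\mathcal G_{ijkl}$ is therefore continuous at $\mathbf k=0$, where it is rotationally invariant. Traceless symmetric tensors form an irreducible representation of the rotation group, so $\mathcal G_{ijkl}(\omega,0)$ acts on them as a multiple of the identity. Hence

$$\mathcal G_\lambda\to-\frac{G_{\rm t}}{\omega^2}\qquad(k\to0),\tag{8}$$

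with the same constant $G_{\rm t}$ for all five helicities.

In particular, $\mathcal G_\lambda$ has no polynomial part and equals the sum of its pole terms:

$$\begin{aligned}
\mathcal G_{\pm2}&=\sum_a\frac{Z_a}{c_a^2k^2-\omega^2},\\
\mathcal G_{\pm1}&=-\frac{G(1-X)}{\omega^2}+\sum_a\frac{Z_a}{c_a^2k^2-\omega^2},\\
\mathcal G_{0}&=\frac{Gk^2}{3\omega^4}-\frac{G}{\omega^2}\left(1-\frac{4X+\alpha_2}{3}\right)+\sum_a\frac{Z_a}{c_a^2k^2-\omega^2}.
\end{aligned}\tag{9}$$

Taking $k\to0$ and comparing with Eq. (8), we find that opposite helicities have equal weights. The tensor weight is $\zeta_{\rm t}=G_{\rm t}/G$, and the vector and scalar weights obey the sum rules

$$\zeta_{\rm v}=X-(1-\zeta_{\rm t}),\qquad \zeta_{\rm s}=\frac{4X+\alpha_2}{3}-(1-\zeta_{\rm t}).\tag{10}$$

These are exact in the couplings. They do not use (A3), so they hold for fields of any spin.

We next use (A3) to show that tensor waves cannot couple more strongly than Newtonian gravity:

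$$\zeta_{\rm t}\le c_{\rm t}^2,\tag{11}$$

where $c_{\rm t}$ is their speed.

Suppose first that no vector has a vacuum value. The vacuum is then Lorentz invariant, so $\alpha_1=\alpha_2=0$ and $c_{\rm t}=1$. The quantity $T^{\mu\nu*}h_{\mu\nu}$ must be a linear combination of $T^{\mu\nu*}T_{\mu\nu}$ and $|T^\mu{}_\mu|^2$, divided by $k^2-\omega^2$. For $\lambda=\pm1$ these invariants equal $1-k^2/\omega^2$ and zero, so there is no pole at $\omega=k$ and $\zeta_{\rm v}=0$. Equation (10) then gives $\zeta_{\rm s}=(1-\gamma)/6$ and $\zeta_{\rm t}=1-3\zeta_{\rm s}\le1$.

Otherwise, some vector has a timelike vacuum value and defines a unit vector $u^\mu$. Split every vector along and orthogonal to $u^\mu$. The fields are then the metric, $u^\mu$, a set of scalars with perturbations $\varphi_A$, and a set of spatial vectors that vanish in the vacuum.

Take static scalar perturbations, with time slices orthogonal to $u^\mu$, lapse $N=1+\Phi$ and spatial metric $(1-2\Psi)\delta_{ij}$. The shift and the spatial vectors decouple, because no rotational invariant can be formed from one vector, one scalar and two spatial derivatives. We set them to zero. Up to total derivatives, covariance then leaves only

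$$N\sqrt{{}^{(3)}g}\,\Big[F(\varphi)\,{}^{(3)}\!R+\text{a quadratic form in }\nabla\ln N\text{ and }\nabla\varphi_A\Big].$$

Write $F(0)=1/16\pi G_*$. Helicity $\pm2$ occurs only in the spatial metric, and its gradient energy comes only from the curvature term. Thus $\mathcal G_{\pm2}=G_*/k^2$ at $\omega=0$, and Eq. (9) gives $G_{\rm t}=c_{\rm t}^2G_*$, with $G_*>0$.

For a scalar perturbation $x=(\Psi,\Phi,\varphi_A)$ of wave number $k$, the quadratic Lagrangian is $k^2Q(x,x)/8\pi G_*-\rho\Phi$. Here $Q$ is the symmetric bilinear form with

$$Q(x,x)=\Psi^2-2\Psi(\Phi+b_A\varphi_A)+\kappa\Phi^2+2m_A\varphi_A\Phi-K_{AB}\varphi_A\varphi_B,\tag{12}$$

and the constants $b_A$, $\kappa$, $m_A$ and $K_{AB}$ depend on the theory.

Let $e_\Psi$ and $e_\Phi$ be the coordinate vectors along $\Psi$ and $\Phi$. In vacuum, the energy of a momentarily static field is a positive multiple of $-Q(x,x)$, and the Hamiltonian constraint is $Q(x,e_\Phi)=0$. By (A3), $Q\le0$ on this constraint subspace, which has codimension one. Since $Q(e_\Psi,e_\Psi)=1$, two facts follow.

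First, $\kappa\ge0$. If $\kappa=Q(e_\Phi,e_\Phi)$ were negative, we could write $e_\Psi=x+te_\Phi$ with $x$ obeying the constraint. This would give $1=Q(x,x)+\kappa t^2\le0$.

Second, $Q\le0$ on the subspace $V=\{x:Q(x,e_\Psi)=0\}$. A vector in $V$ with $Q>0$ would span, together with $e_\Psi$, a plane on which $Q$ is positive definite. Every plane contains a nonzero vector obeying the constraint, so this is impossible.

Now let $\bar x$ be the field of a static density $\rho$, and put $S=4\pi G_*\rho/k^2$. The field equations state that $Q(\bar x,y)=S\,y_\Phi$ for every $y$, where $y_\Phi$ is the $\Phi$ component of $y$. In particular, $\bar x\in V$. The definition of Newton's constant gives $\bar x_\Phi=-SG/G_*$, and so $Q(\bar x,\bar x)=-S^2G/G_*$.

The vector $y=e_\Psi+e_\Phi$ also lies in $V$, with $Q(y,y)=\kappa-1$ and $Q(\bar x,y)=S$. The Cauchy-Schwarz inequality for $-Q$ on $V$ yields

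$$1\le(1-\kappa)\,G/G_*\le G/G_*.$$

Since $G_{\rm t}=c_{\rm t}^2G_*$, this proves Eq. (11).

The measured value of $c_{\rm t}^2-1$ is below $2\times10^{-15}$ [1], which is negligible here. Equations (10) and (11) therefore give

$$0\le\zeta_{\rm v}\le X,\qquad 0\le\zeta_{\rm s}\le\frac{4X+\alpha_2}{3}.\tag{13}$$

It remains to turn these weights into strains. A wave of frequency $\omega$ and helicity $\lambda$ carries a mean energy flux $\mathcal F_\lambda=\sum_ac_a\omega^2|q_a|^2/64\pi$. Using the Cauchy-Schwarz inequality and $c_a\ge1$,

$$|A_\lambda|^2\le\sum_aZ_a\sum_b|q_b|^2\le\frac{64\pi G\,\zeta_\lambda\mathcal F_\lambda}{\omega^2}.\tag{14}$$

This relation holds at the detector, however the wave was produced.

For each polarization group $p\in\{{\rm t,v,s}\}$, write the flux as $B_pL_p/4\pi d^2$, where $L_p$ is the luminosity and $B_p$ is the beaming factor toward the Earth. Absorption on the way could only lower the flux. As in GR, we assume that the emission is powered by the observed spin-down, so that $\sum_pL_p\le4\pi^2If_{\rm rot}|\dot f_{\rm rot}|$. For emission at $nf_{\rm rot}$, Eqs. (1), (4) and (14) give the generalized spin-down limit

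$$\frac{h_{\rm t}^2}{\zeta_{\rm t}B_{\rm t}}+\frac{h_{\rm v}^2}{\zeta_{\rm v}B_{\rm v}}+\frac{h_{\rm s}^2}{3\zeta_{\rm s}B_{\rm s}}\le\frac{16}{5n^2}\,h_{\rm sd}^2.\tag{15}$$

If a denominator vanishes, so does the corresponding strain.

The beaming factors follow from symmetry. The $n$th harmonic of a rigidly rotating star has azimuthal number $n$. A multipole $\ell$ of helicity $\lambda$ then has $B=(2\ell+1)|d^\ell_{n\lambda}(\iota)|^2$, where $d^\ell_{n\lambda}$ is a Wigner function and $\iota$ is the inclination. The star is much smaller than a wavelength, so we take the lowest multipole to dominate. For $\ell=n=2$,

$$B_{\rm s}=\frac{15}{8}\sin^4\iota,\qquad B_{\rm v}\le\frac54\sin^2\iota\,(1+|\cos\iota|)^2\le\frac{135}{64}.\tag{16}$$

***Results.*** The Cassini experiment gives $\gamma-1=(2.1\pm2.3)\times10^{-5}$ [22]. Lunar laser ranging gives $\alpha_1=(-8\pm9)\times10^{-5}$ [23], and the alignment of the solar spin gives $|\alpha_2|<4\times10^{-7}$ [3,24]. All three are weak-field measurements. The last two take the preferred frame to be that of the microwave background.

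Treating the first two errors as independent Gaussian standard deviations, we find $X=(-0.05\pm1.61)\times10^{-5}$. With a flat prior on the allowed range $X\ge0$, the 95%-credible limit is $X<3.2\times10^{-5}$. Equation (13) then gives

$$\zeta_{\rm v}<3.2\times10^{-5},\qquad\zeta_{\rm s}<4.3\times10^{-5}.\tag{17}$$

Inserting these in Eqs. (15) and (16), we obtain our main result for emission at $2f_{\rm rot}$:

$$\boxed{\,h_{\rm s}<1.4\times10^{-2}\,h_{\rm sd}\sin^2\iota,\qquad h_{\rm v}<7.4\times10^{-3}\,h_{\rm sd}.\,}\tag{18}$$

These limits hold for any mixture of polarizations. They do not require the signal to stay in phase with the electromagnetic pulses.

**TABLE I.** Direct limits from Ref. [6] and limits from Eq. (18), both at 95% credibility. We use $\iota=62.2^\circ$ for the Crab and $63.6^\circ$ for Vela [6], and $\sin\iota=1$ otherwise. Values of $h_{\rm sd}$ assume $I=10^{38}\,{\rm kg\,m^2}$, and the first four are from Ref. [9]. The last two use the periods, period derivatives and distances (102 ms, $9.3\times10^{-14}$, 2.6 kpc) and (3.05 ms, $1.1\times10^{-20}$, 1.1 kpc) [25].

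| Pulsar | $h_{\rm sd}$ | $h_{\rm s}$, direct | $h_{\rm s}$, this work | $h_{\rm v}$, direct | $h_{\rm v}$, this work |
|---|---|---|---|---|---|
| J0534+2200 (Crab) | $1.4\times10^{-24}$ | $1.7\times10^{-26}$ | $1.5\times10^{-26}$ | $1.7\times10^{-26}$ | $1.0\times10^{-26}$ |
| J0835−4510 (Vela) | $3.4\times10^{-24}$ | $1.7\times10^{-25}$ | $3.8\times10^{-26}$ | $1.4\times10^{-25}$ | $2.5\times10^{-26}$ |
| J0205+6449 | $4.3\times10^{-25}$ | $1.5\times10^{-25}$ | $6.0\times10^{-27}$ | $8.0\times10^{-26}$ | $3.2\times10^{-27}$ |
| J1952+3252 | $1.0\times10^{-25}$ | $2.0\times10^{-26}$ | $1.4\times10^{-27}$ | $1.5\times10^{-26}$ | $7.4\times10^{-28}$ |
| J1709−4429 | $3.0\times10^{-25}$ | $6.1\times10^{-25}$ | $4.2\times10^{-27}$ | $3.6\times10^{-25}$ | $2.2\times10^{-27}$ |
| J0023+0923 | $1.4\times10^{-27}$ | $3.3\times10^{-26}$ | $2.0\times10^{-29}$ | $2.6\times10^{-26}$ | $1.0\times10^{-29}$ |

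Table I compares Eq. (18) with the direct limits. Like any spin-down limit, ours scale as $\sqrt I/d$, and for the Crab the gain is within the uncertainty of that factor. The other five pulsars gain factors between 4 and 2500.

Gains at the upper end of this range are typical. Only 40 of the 200 pulsars have a tensor limit in Ref. [9] below $10h_{\rm sd}$, and the nontensorial limits of Ref. [6] are similar in size to the tensor ones. For the rest, Eq. (18) is therefore tighter by roughly a factor of 700 or more. (For some globular-cluster pulsars, $h_{\rm sd}$ rests on an assumed age [9].)

Equation (15) also covers dipole emission at $f_{\rm rot}$, for which $B_{\rm s}=\frac32\sin^2\iota$ and $B_{\rm v}\le3$:

$$h_{\rm s}<2.5\times10^{-2}\,h_{\rm sd}\sin\iota,\qquad h_{\rm v}<1.8\times10^{-2}\,h_{\rm sd}.\tag{19}$$

The best direct dipole limit of Ref. [7] is for J0437−4715, which has $h_{\rm sd}\simeq8\times10^{-27}$. For this pulsar we find $h_{\rm s}<2\times10^{-28}$. This is about twenty times below even the best tensor limits of Refs. [7,8].

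The assumption that the lowest multipole dominates can be dropped at modest cost. Any beaming factor averages to one over the sphere, so it exceeds 20 in at most 5% of directions. For all other directions and any emission pattern, Eq. (15) with $n=2$ gives $h_{\rm s}<4.6\times10^{-2}h_{\rm sd}$ and $h_{\rm v}<2.3\times10^{-2}h_{\rm sd}$.

Known theories provide checks. In GR, a face-on star has $B_{\rm t}=5/2$ and $h_{\rm t}=\sqrt2h_0$, where $h_0$ is the usual amplitude, so Eq. (15) reduces to $h_0\le h_{\rm sd}$. In Brans-Dicke theory, $\zeta_{\rm s}=(1-\gamma)/6$ turns Eq. (14) into the standard relation between scalar flux and strain. In Einstein-aether theory, $\gamma=1$ and $\zeta_{\rm t}=(2-c_{14})/[2(1-c_{13})]$. With the mode speeds $c_{\rm v}$ and $c_{\rm s}$ of Ref. [14] and the $\alpha_1$ and $\alpha_2$ of Ref. [15], Eq. (10) becomes

$$\zeta_{\rm v}=\frac{(2-c_{14})\,c_{13}^2}{4c_{14}(1-c_{13})^2c_{\rm v}^2},\qquad \zeta_{\rm s}=\frac{(2c_{13}-c_{14})^2}{6c_{14}(1-c_{13})^2c_{\rm s}^2}.\tag{20}$$

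Both weights are nonnegative in the stable range, and the vector weight vanishes with $c_{13}$, as it should.

The bounds in Eq. (13) cannot be lowered within our class. To see this, take Einstein-aether theory with $c_{13}=0$ and let its other couplings tend to zero at fixed mode speeds. Add a massless vector $v_\mu$, orthogonal to $u^\mu$, whose three components obey the ordinary wave equation. Let matter couple to the metric $g_{\mu\nu}+u_\mu v_\nu+v_\mu u_\nu$.

Exchange of $v_\mu$ adds $2G\eta|\mathbf J|^2/(k^2-\omega^2)$ to $\mathcal G_\lambda$, with $\eta>0$ set by its normalization. Comparison with Eq. (9) gives $\zeta_{\rm t}=1$, $\alpha_2=0$, $\zeta_{\rm v}=X=\eta$ and $\zeta_{\rm s}=4\eta/3$. Both bounds are thus attained in this limit. The example also shows that vector polarizations can exist when $c_{\rm t}=1$ exactly.

Two qualifications remain. First, without (A3) the sum rules still hold, but $\zeta_{\rm t}$ must be measured. The orbital decay of the double pulsar suggests $\zeta_{\rm t}-1\lesssim7\times10^{-5}$ [26], which would weaken Eq. (18) by less than a factor of two. That estimate neglects strong-field changes to the orbit, so we do not rely on it.

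Second, our limits hold at leading order in the speed $w\simeq1.2\times10^{-3}$ of the solar system through the preferred frame, if there is one. A moving detector sees $H_{ij}+(k_iH_{jl}+k_jH_{il})w_l/\omega$. Tensor waves at the speed of light remain tensorial [2], but an otherwise invisible strain $H_{ij}\propto\delta_{ij}$ acquires a small traceless part. Its weight $\zeta_{\rm iso}$, defined by using $\delta_{ij}/\sqrt3$ in Eq. (5), is not fixed by the sum rules. The effect adds at most $w\sqrt{\zeta_{\rm iso}}$ to $\sqrt{\zeta_{\rm s}}$ and $\sqrt{\zeta_{\rm v}}$. It changes our limits by about 20% or less, provided that this strain couples no more strongly than gravity itself ($\zeta_{\rm iso}\le1$).

***Conclusion.*** We have derived a spin-down limit for scalar and vector gravitational waves that applies to every theory satisfying (A1)–(A3). In these theories, a mode that produces a measurable strain also alters the post-Newtonian field of moving matter, and different modes cannot cancel this effect. Solar-system measurements then restrict nontensorial strain to about one percent of the canonical spin-down limit. For most known pulsars, this is about three orders of magnitude or more below the direct limits.

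Our limits rest on more assumptions than the direct ones and do not replace them. They do not cover screening, negative-energy modes, an anisotropic vacuum, or massive fields with Compton wavelengths comparable to or smaller than the solar system. For such theories we have not improved on Ref. [6].

The results also indicate where to search. At the projected advanced-detector threshold of about $3\times10^{-27}$ for one year of data [5], Eq. (18) allows a detection only for the few pulsars with $h_{\rm sd}\gtrsim2\times10^{-25}$. A rotation-powered signal well above our limits would rule out GR together with the whole class of theories considered here. Since Eqs. (14) and (17) make no reference to the source, they apply equally to bursts and stochastic backgrounds whose energy budget is known.
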